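\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cubature on Wiener space in infinite dimension for irregular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

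\begin{abstract}
We construct weak approximation schemes of any order for semilinear SPDEs. They need no regularity of the initial value and no compatibility between the vector fields and the generator, and they allow L\'evy noise of infinite activity. The schemes use random times and signed weights, and we prove that neither can be dispensed with. For the deterministic cubature method we find the sharp dependence of the rate on the regularity of the initial value. If the semigroup is analytic and the vector fields preserve the domains of the powers of its generator, a graded partition gives the full order from every initial value.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ generate a $C_0$-semigroup $S$ on a real separable Hilbert space $H$. This article concerns the mild solution of
\begin{equation}\label{eq:sde}
dX^x_t=\bigl(AX^x_t+\alpha(X^x_t)\bigr)dt+\sum_{i=1}^d\beta_i(X^x_t)\,dB^i_t+\sum_{j=1}^e\delta_j(X^x_{t^-})\,dL^j_t,\qquad X^x_0=x.
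\end{equation}
Here $B$ is a Brownian motion and $L$ is an independent L\'evy process with moments of all orders. The vector fields are $C^\infty$-bounded, that is, smooth with bounded derivatives of every order $\ge1$. The task is to compute $P_tf(x)=E(f(X^x_t))$ for smooth $f$. After rescaling time we may take the horizon to be $1$.

Cubature on Wiener space, due to Kusuoka \cite{Kus} and to Lyons and Victoir \cite{LV}, replaces $B$ by finitely many paths of bounded variation. Bayer and Teichmann \cite[Theorem 4.4]{BT} carried the method over to \eqref{eq:sde}. They showed that a formula of degree $m$ has weak order $(m-1)/2$ under three hypotheses:
\begin{enumerate}
\item the vector fields are $C^\infty$-bounded on every $\dom(A^k)$;
\item $x\in\dom(A^{\lfloor m/2\rfloor+1})$;
\item certain derivatives of $P_tf$ are bounded on an extended support of $X^x$.
\end{enumerate}
D\"orsek, Teichmann and Velu\v{s}\v{c}ek \cite{DTV} replaced (3) by growth conditions in weighted spaces, for pseudo-contractive semigroups and weakly symmetric formulas; see \cite{DT} for splitting schemes. Their Taylor expansions still treat $A$ as a vector field, and so still rely on the domains of its powers. Regularity also limits the extrapolation of standard schemes. For stochastic wave equations with spatial regularity $s\in(1,2]$, Cui, Jin, Liu and Sheng \cite{CJLS} recently proved that an extrapolated exponential Euler scheme has weak order $s$, and that this is sharp. For parabolic equations with noise rougher than ours, weak orders of Euler-type schemes are obtained in \cite{JK,BD}.

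Our main result is that \emph{every order can be reached without any of the hypotheses} (1)--(3). We let the noise act through small independent kicks at the times of a Poisson process of rate $1/\eps$, and we follow $S$ between the kicks. The generator of this process differs from that of $X$ by an operator in which $A$ does not occur. The weak error therefore has a complete expansion in powers of $\eps$, and extrapolation gives any prescribed order (Theorem \ref{thm:main}). This holds for every $C_0$-semigroup and every $x\in H$. The proof also covers Nemytskii coefficients, and jumps of infinite activity are treated directly.

The price is that the times are random and that some weights are negative. Both are necessary for schemes which substitute paths of bounded variation for $B$ (Theorem \ref{thm:barrier}). A scheme whose paths lie in a finite dimensional space can converge arbitrarily slowly. A scheme with positive weights and $n$ jumps on average cannot improve on the rate $1/n$.

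We then return to the deterministic method of \cite{BT}, keeping a finite version of (1) and dropping (2) and (3). For weakly symmetric formulas and $x\in\dom(A^k)$ we bound the error by a multiple of
\[
h^{(m-1)/2}+h^{k+1}+h^k\sup_{t\le h}\norm{(S_t-I)A^kx},
\]
where $h$ is the mesh (Theorem \ref{thm:jackson}). Thus regularity $s$ gives order $\min\{s,(m-1)/2\}$. Theorem \ref{thm:converse} gives a converse, and shows that without weak symmetry the method can diverge even for $x\in\dom(A^\infty)$. If $S$ is analytic and (1) holds, a graded partition gives order $(m-1)/2$ for every $x\in H$ (Theorem \ref{thm:parabolic}).

\begin{remark}
Several ingredients have been used before. Zhang \cite{Zha} approximated finite dimensional SDEs by compound Poisson processes of this kind, and observed that no time regularity of the coefficients is needed; see also \cite{ZZ} for Volterra equations. Kruse and Wu \cite{KW} randomized the drift of an SPDE. Expansions of the weak error and their extrapolation go back to Talay and Tubaro \cite{TT}; see \cite{Pag,OTV}, and \cite{AB} for arbitrary order by random refinement of a grid. Weak symmetry was introduced in \cite{DTV}. Graded partitions appear in \cite{Kus,LV}, where they compensate for irregular test functions.
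\end{remark}

Section \ref{sec:setting} fixes the setting. Section \ref{sec:random} treats the scheme with random times. Sections \ref{sec:det} and \ref{sec:parabolic} treat the deterministic method for general and for analytic semigroups. The examples of Section \ref{sec:examples} provide the lower bounds.

\section{Setting and assumptions}\label{sec:setting}

Put $Z_t=(t,B_t,L_t)$ and $\sigma(y)z=\sum_i\sigma_i(y)z^i$, where the $\sigma_i$ are the vector fields of \eqref{eq:sde}. We allow two state spaces $\X$, each with an increasing sequence of norms $|\cdot|_q$, $q=1,2,\dots$:
\begin{itemize}
\item[(H)] $\X=H$, and every $|\cdot|_q$ is the norm $\norm{\cdot}$ of $H$;
\item[(N)] $\X=\bigcap_qL^{2q}(O)$ for a bounded domain $O$ with normalized Lebesgue measure, and $|\cdot|_q$ is the norm of $L^{2q}(O)$.
\end{itemize}
Let $\X_q$ be the completion of $\X$ for $|\cdot|_q$. Case (N) serves only to include Nemytskii operators in Section \ref{sec:random}.

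A map on $\X$ is smooth if all iterated directional derivatives exist and are jointly continuous. The chain rule and Taylor's formula then hold \cite{Ham}. A smooth map $g$ with values in $\R$ or $\X$ has \emph{polynomial growth} if for all $k\ge0$ and $q$ there are $q'$ and $C$ with
\[
|D^kg(y)[v_1,\dots,v_k]|_q\le C(1+|y|_{q'})^C|v_1|_{q'}\cdots|v_k|_{q'} .
\]
A family of such maps is \emph{bounded} if $q'$ and $C$ can be chosen independently of the member. We write $\C$ for the real-valued maps of polynomial growth.

The following assumption is in force throughout.

\begin{assumption}\label{ass:standing}
$S$ acts as a $C_0$-semigroup on each $\X_q$. The $\sigma_i:\X\to\X$ have polynomial growth, and $|D\sigma_i(y)v|_q\le C_q|v|_q$ for all $q$.
\end{assumption}

\begin{example}
In case (H), all $C^\infty$-bounded vector fields qualify. In case (N), H\"older's inequality shows that $\sigma_i(y)=b_i\circ y$ qualifies for every $C^\infty$-bounded $b_i:\R\to\R$. This includes the heat and transport equations with noise $(\sin\circ X)\,dB$ from \cite[Section 6]{BT}, started at any bounded measurable function.
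\end{example}

Constants $C$ may depend on the equation, the test function, the scheme and fixed exponents. They never depend on the starting point, on step sizes or on the partition. An expression in a test function $g$ and a point $y$ is $\Oh(\rho)$ if it is bounded by $C\rho(1+|y|_q)^C$ for some $q$ and $C$. This bound is always uniform for $g$ in a bounded family and for time parameters in $[0,1]$. We write $\Sg_tg=g\circ S_t$ and $\Delta_\ell(t)=\{0\le s_1\le\dots\le s_\ell\le t\}$.

The spaces $\X_q$ are $2$-smooth. Hence, for $p\ge2$, martingale differences $d_j$ in $\X_q$ satisfy
\begin{equation}\label{eq:rosenthal}
E\Bigl|\sum_j d_j\Bigr|_q^p\le C\,E\Bigl(\sum_jE(|d_j|_q^2\mid\mathcal F_{j-1})\Bigr)^{p/2}+C\sum_jE|d_j|_q^p,
\end{equation}
see \cite[Theorem 4.1]{Pin}. Let $M$ be a L\'evy process whose cumulants of order $k$ at time $t$ are bounded by $c_kt$, for every $k\ge1$. Then $|EM_t|\le Ct$ and $E|M_t|^p\le Ct$ for $t\le1$ and $p\ge2$. Apply \eqref{eq:rosenthal} to step processes and use density. For predictable $\Phi$ this gives
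\begin{equation}\label{eq:bdg}
E\Bigl|\int_0^t\Phi_s\,dM_s\Bigr|_q^p\le C\int_0^tE|\Phi_s|_q^p\,ds,\qquad t\le2,
\end{equation}
where $C$ depends on $M$ only through the $c_k$. By Picard iteration, each $x\in\X$ has a unique mild solution. In its predictable version it satisfies
\[
X^x_t=S_tx+\int_0^tS_{t-s}\sigma(X^x_s)\,dZ_s,\qquad E|X^x_t|_q^p\le C(1+|x|_q)^p,\quad t\le 2.
\]
As usual $P_{t+s}=P_tP_s$; see \cite{PZ}.

In case (H) let $H_k=\dom(A^k)$, with $\norm{y}_k^2=\sum_{i\le k}\norm{A^iy}^2$. The next assumption is \emph{not} made in Section \ref{sec:random}. For $r=\infty$ it is hypothesis (1).

\begin{assumption}[$\mathrm D_r$]
We are in case (H) and there are no jumps. For every integer $0\le k\le r$, the fields $\alpha,\beta_1,\dots,\beta_d$ map $H_k$ into itself and are $C^\infty$-bounded on $H_k$.
\end{assumption}

\section{The case when the domains are not preserved}\label{sec:random}

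For $0<\eps\le1$ let $\zeta^\eps$ be a random vector of one of the following two types:
\begin{itemize}
\item[(a)] $\zeta^\eps$ has the law of $Z_\eps$;
\item[(b)] there are no jumps, and $\zeta^\eps=(\eps,\sqrt\eps\,\xi)$, where $\xi$ is a fixed symmetric random vector in $\R^d$ with finitely many values and identity covariance.
\end{itemize}
In (b) one can simply take independent signs for the components of $\xi$.

\begin{definition}
Let $\theta_1<\theta_2<\cdots$ be the points of a Poisson process of rate $1/\eps$. Let $\zeta_1,\zeta_2,\dots$ be independent copies of $\zeta^\eps$, independent of these points. The process $X^\eps$ starts at $x$, follows $S$ between the times $\theta_k$, and jumps according to
\[
X^\eps_{\theta_k}=X^\eps_{\theta_k^-}+\sigma(X^\eps_{\theta_k^-})\zeta_k .
\]
We put $P^\eps_tf(x)=E(f(X^\eps_t))$.
\end{definition}

Thus $X^\eps$ is the mild solution driven by the path of bounded variation $Z^\eps_t=\sum_{\theta_k\le t}\zeta_k$. The size of a kick is independent of the waiting time before it.

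\begin{proposition}\label{prop:bounds}
For $p\ge2$ and $t\le1$ we have $E|X^\eps_t|_q^p\le C(1+|x|_q)^p$. If $g$ ranges over a bounded family in $\C$, then the functions $P^\eps_tg$, with $\eps,t\le1$, form a bounded family in $\C$.
\end{proposition}

\begin{proof}
The cumulants of $Z^\eps_t$ are $t/\eps$ times the moments of $\zeta^\eps$, and each of these moments is $O(\eps)$. So \eqref{eq:bdg} holds for $Z^\eps$, uniformly in $\eps$. Gronwall's lemma gives the first claim. Here and below we first discard all kicks after the $N$-th, so that all moments are finite, and then let $N\to\infty$ by Fatou's lemma.

Given the times and the kicks, $x\mapsto X^\eps_t$ is a finite composition of smooth maps. Its derivative $J_t=D^kX^\eps_t[v_1,\dots,v_k]$ satisfies
\[
J_t=1_{\{k=1\}}S_tv_1+\int_0^tS_{t-s}\bigl(D\sigma(X^\eps_{s^-})J_{s^-}+R_{s^-}\bigr)dZ^\eps_s .
\]
Here $R$ is a finite sum of terms $D^l\sigma(X^\eps)[\cdots]$ with $l\ge2$. Their arguments are derivatives of $X^\eps$ of order less than $k$, in which each $v_i$ occurs once. By \eqref{eq:bdg}, H\"older's inequality, Gronwall's lemma and induction on $k$,
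\[
(E|J_t|_q^p)^{1/p}\le C(1+|x|_{q'})^C|v_1|_{q'}\cdots|v_k|_{q'} .
\]
The chain rule gives bounds of the same form for the derivatives of $g(X^\eps_t)$. By Taylor's formula, these bounds justify differentiation under the expectation.
\end{proof}

\begin{proposition}\label{prop:limit}
For kicks of type \textup{(a)}, $P^\eps_tg(x)\to P_tg(x)$ as $\eps\to0$, for all $g\in\C$, $x\in\X$ and $t\le1$. Moreover, the operators $P_t$, $t\le1$, map a bounded family in $\C$ into one bounded family.
\end{proposition}

\begin{proof}
Take $\zeta_k=Z_{k\eps}-Z_{(k-1)\eps}$ and $\theta_k=\eps\theta^0_k$, where $\theta^0$ is a Poisson process of rate one independent of $Z$. Condition on $\theta^0$; almost surely $\theta^0_k/k\to1$. Put $\kappa(s)=\theta_{\lceil s/\eps\rceil}$, so that $\kappa(s)\to s$ as $\eps\to0$. The process $U_s=X^\eps_{\kappa(s)^-}$ is predictable in the filtration of $Z$, and for every $t>0$
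\begin{equation}\label{eq:coupling}
X^\eps_{t^-}=S_tx+\int_0^\infty1_{\{\kappa(r)<t\}}S_{t-\kappa(r)}\sigma(U_r)\,dZ_r .
\end{equation}
Let $e(s)=E|U_s-X^x_s|_q^2$ for $s\le2$. Take $t=\kappa(s)$ in \eqref{eq:coupling}, and note that $\kappa(r)<\kappa(s)$ implies $r<s$. For small $\eps$, \eqref{eq:bdg} yields
\begin{multline*}
e(s)\le C\int_0^se(r)\,dr+C|(S_{\kappa(s)}-S_s)x|_q^2\\
+C\int_0^sE\bigl|\bigl(1_{\{\kappa(r)<\kappa(s)\}}S_{\kappa(s)-\kappa(r)}-S_{s-r}\bigr)\sigma(X^x_r)\bigr|_q^2\,dr .
\end{multline*}
The last two terms are bounded and tend to zero for each $s$, by strong continuity. Hence $\int_0^2e(s)\,ds\to0$. The same comparison, applied to \eqref{eq:coupling} with a fixed $t\le1$, now gives $E|X^\eps_{t^-}-X^x_t|_q^2\to0$.

Removing the conditioning, we find that $X^\eps_t\to X^x_t$ in probability in every norm. Proposition \ref{prop:bounds} supplies uniform integrability, and the first claim follows.

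If the members of a bounded family converge pointwise, then so do all their derivatives, because difference quotients approximate derivatives uniformly over the family. The bounds on the derivatives and on the Taylor remainders pass to the limit. This proves the second claim.
\end{proof}

The kicks are described by the operator
\[
\Lg^\eps g(y)=\eps^{-1}E\bigl(g(y+\sigma(y)\zeta^\eps)-g(y)\bigr),
\]
which does not involve $A$.

\begin{proposition}\label{prop:generator}
There are linear operators $\Lg_0,\Lg_1,\dots$ on $\C$, each preserving bounded families, such that for every $K\ge1$
\[
\Lg^\eps g=\sum_{j<K}\eps^j\Lg_jg+\Oh(\eps^K).
\]
The operator $\Lg_0$ is the same for both types of kicks.
\end{proposition}

\begin{proof}
The function $G(y,z)=g(y+\sigma(y)z)$ has polynomial growth jointly in $(y,z)$. Let $\mathcal G$ be the generator of $Z$, acting on the variable $z$. It is a differential operator with constant coefficients plus the term
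\[
\int\bigl(G(y,z+w)-G(y,z)-w\cdot\nabla_zG(y,z)\bigr)\,\nu(dw).
\]
The L\'evy measure $\nu$ has moments of all orders $\ge2$, so $\mathcal G$ preserves bounded families of such functions. Iterating Dynkin's formula gives
\[
EG(y,Z_\eps)=\sum_{j\le K}\frac{\eps^j}{j!}\mathcal G^jG(y,0)+\int_0^\eps\frac{(\eps-s)^K}{K!}E\,\mathcal G^{K+1}G(y,Z_s)\,ds .
\]
This settles type (a), with $\Lg_jg(y)=\mathcal G^{j+1}G(y,0)/(j+1)!$.

For type (b), expand $EG(y,(\eps,\sqrt\eps\,\xi))$ in powers of $\sqrt\eps$. Odd powers vanish by symmetry. The other coefficients are fixed linear combinations of $z$-derivatives of $G$ at $z=0$. The coefficient of $\eps$ is $\mathcal GG(y,0)$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose only Assumption \ref{ass:standing}. Let $f\in\C$ and $K\ge1$, and take kicks of either type. For every $x\in\X$ there are numbers $c_1(x),\dots,c_{K-1}(x)$ such that, for all $\eps\le1$,
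\begin{equation}\label{eq:expansion}
\Bigl|P^\eps_1f(x)-P_1f(x)-\sum_{j=1}^{K-1}c_j(x)\eps^j\Bigr|\le C(1+|x|_q)^C\eps^K ,
\end{equation}
where $C$ and $q$ do not depend on $x$. Consequently, for all $n\ge1$,
\begin{equation}\label{eq:extrapolation}
\Bigl|E(f(X^x_1))-\sum_{j=1}^K\frac{(-1)^{K-j}j^K}{j!\,(K-j)!}\,P^{1/(jn)}_1f(x)\Bigr|\le C(1+|x|_q)^C\,n^{-K}.
\end{equation}
\end{theorem}

\begin{proof}
Consider the Borel functions $g$ for which $g(y)(1+|y|_q)^{-p}$ is bounded. On this Banach space the $\Sg_t$, $t\le1$, are uniformly bounded, and each $\Lg^\eps$ is bounded. Conditioning on the times of the kicks gives
\[
P^\eps_t=e^{-t/\eps}\sum_{\ell\ge0}\int_{\Delta_\ell(t)}\Sg_{s_1}(\Lg^\eps+\eps^{-1})\Sg_{s_2-s_1}\cdots(\Lg^\eps+\eps^{-1})\Sg_{t-s_\ell}\,ds ,
\]
with integrals taken pointwise. Multiply out, and integrate over the times at which the factor $\eps^{-1}$ is chosen. This produces $e^{t/\eps}$, and so
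\[
P^\eps_t=\sum_{\ell\ge0}\int_{\Delta_\ell(t)}\Sg_{s_1}\Lg^\eps\Sg_{s_2-s_1}\cdots\Lg^\eps\Sg_{t-s_\ell}\,ds .
\]
All these series converge absolutely.

Let $\bar P^\eta$ and $\bar\Lg^\eta$ belong to kicks of type (a) with a second parameter $\eta\le1$. Subtract the two series and telescope each product. The result is Duhamel's formula
\[
P^\eps_t=\bar P^\eta_t+\int_0^tP^\eps_s(\Lg^\eps-\bar\Lg^\eta)\bar P^\eta_{t-s}\,ds .
\]
By Propositions \ref{prop:bounds} and \ref{prop:generator}, it follows that
\begin{equation}\label{eq:duhamel}
P^\eps_tg=\bar P^\eta_tg+\sum_{l=1}^{K-1}\eps^l\int_0^tP^\eps_s\Lg_l\bar P^\eta_{t-s}g\,ds+\Oh(\eps^K+\eta).
\end{equation}

Define operators which do not depend on $\eps$ by
\[
U^\eta_{0,t}=\bar P^\eta_t,\qquad U^\eta_{j,t}=\sum_{l=1}^j\int_0^tU^\eta_{j-l,s}\Lg_l\bar P^\eta_{t-s}\,ds .
\]
By induction on $j$, $U^\eta_{j,t}g=\Oh(1)$ uniformly in $\eta$. We claim that, for $0\le i\le K$,
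\[
P^\eps_tg=\sum_{j<i}\eps^jU^\eta_{j,t}g+\Oh(\eps^i+\eta).
\]
The case $i=0$ is the moment bound. To pass from $i$ to $i+1$, apply the claim to the bounded family $\Lg_l\bar P^\eta_{t-s}g$ in \eqref{eq:duhamel} and collect powers of $\eps$.

Now take $i=K$, $t=1$ and $g=f$, and fix $x$. Let $\eta\to0$ along a sequence on which the bounded numbers $U^\eta_{j,1}f(x)$, $j<K$, converge. For $j=0$ the limit is $P_1f(x)$, by Proposition \ref{prop:limit}. This proves \eqref{eq:expansion}.

Finally, $\sum_{j=1}^K(-1)^{K-j}\binom Kj j^{K-i}$ equals $K!$ for $i=0$ and vanishes for $0<i<K$. This gives \eqref{eq:extrapolation}.
\end{proof}

\begin{remark}
The weights in \eqref{eq:extrapolation} do not depend on $n$, and the variance of $f(X^\eps_1)$ is bounded uniformly in $\eps$. Count one application of some $S_t$ and one kick as unit operations. Monte Carlo evaluation of \eqref{eq:extrapolation} then reaches a root mean square error $\rho$ at expected cost $O(\rho^{-2-1/K})$. For kicks of type (b), no iterated integrals and no derivatives of the vector fields are required.
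\end{remark}

\section{The case when the domains are preserved}\label{sec:det}

From now on we are in case (H) without jumps. Put
\[
V_0=\alpha-\tfrac12\sum_{i=1}^dD\beta_i\cdot\beta_i,\qquad V_i=\beta_i\quad(1\le i\le d).
\]
These fields act on test functions by $V_iu=Du\cdot V_i$. The degree of a word $w=(i_1,\dots,i_\ell)$ in the letters $0,\dots,d$ is its length plus its number of zeros.

Fix a cubature formula of degree $m\ge2$. It consists of positive weights $\lambda_l$ with sum one and finitely many continuous paths $\omega_l:[0,1]\to\R^d$ of bounded variation, starting at $0$. We append the component $\omega_l^0(t)=t$. For every word of degree at most $m$, the weighted mean of the iterated integrals of the $\omega_l$ equals the expected iterated Stratonovich integral of $B$. On an interval of length $\tau$ we use the paths $\sqrt\tau\,\omega_l(\cdot/\tau)$, again denoted by $\omega_l$, with $\omega^0_l(t)=t$.

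Following \cite{DTV}, we call the formula \emph{weakly symmetric} if $\sum_l\lambda_l\omega^i_l(t)=0$ for all $t$ and all $i\ge1$. We assume this in the present section and the next. Every formula can be made weakly symmetric by adding the paths $-\omega_l$ and halving the weights.

Let $Y^y(\omega)$ be the mild solution of
\[
dY=AY\,dt+\sum_{i=0}^dV_i(Y)\,d\omega^i,\qquad Y_0=y .
\]
Under $(\mathrm D_r)$ it exists globally in $H_k$ for $y\in H_k$ and $k\le r$, because the $V_i$ are locally Lipschitz and of linear growth there. Put $Q_\tau u(y)=\sum_l\lambda_lu(Y^y_\tau(\omega_l))$.

Given a partition $0=t_0<\dots<t_n=1$ with steps $\tau_j=t_j-t_{j-1}$, let $x=Y_0,Y_1,\dots,Y_n$ be the Markov chain with transition operators $Q_{\tau_j}$. Then $E(f(Y_n))$ is the weighted sum over the cubature tree studied in \cite{BT}. Its error is
\begin{equation}\label{eq:telescope}
\err(f,x)=E(f(Y_n))-P_1f(x)=\sum_{j=1}^nE\bigl((Q_{\tau_j}-P_{\tau_j})P_{1-t_j}f(Y_{j-1})\bigr).
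\end{equation}
By Proposition \ref{prop:limit}, the functions $P_{1-t_j}f$ belong to a bounded family.

We first expand one step without expanding the semigroup, in the manner of the mild It\^o formula of \cite{DJR}. For $s\in\Delta_\ell(\tau)$ put
\[
F_w(s;y)=\bigl(\Sg_{s_1}V_{i_1}\Sg_{s_2-s_1}\cdots V_{i_\ell}\Sg_{\tau-s_\ell}u\bigr)(y).
\]

\begin{proposition}\label{prop:taylor}
For $u\in\C$, $y\in H$ and $\tau\le1$,
\[
(Q_\tau-P_\tau)u(y)=\sum_{2\le\deg w\le m}\int F_w(s;y)\,\mu_w(ds)+\Oh(\tau^{(m+1)/2}).
\]
Here $\mu_w$ is a signed measure on $\Delta_\ell(\tau)$ with total variation at most $C\tau^{\deg w/2}$. It annihilates all polynomials of degree at most $(m-\deg w)/2$.
\end{proposition}

\begin{proof}
Fix $t\le\tau$. The path $s\mapsto S_{t-s}Y^y_s(\omega)$ is continuous and of bounded variation, and $s\mapsto S_{t-s}X^y_s$ is an It\^o process. The chain rule and It\^o's formula give
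\begin{align*}
u(Y^y_t(\omega))&=\Sg_tu(y)+\sum_{i=0}^d\int_0^t(V_i\Sg_{t-s}u)(Y^y_s(\omega))\,d\omega^i(s),\\
P_tu&=\Sg_tu+\int_0^tP_s\Bigl(V_0+\tfrac12\sum_{i=1}^dV_i^2\Bigr)\Sg_{t-s}u\,ds .
\end{align*}
Iterate both identities until the degree exceeds $m$. The operators $\Sg_t$ and $V_i$ preserve bounded families, so the remainders are $\Oh(\tau^{(m+1)/2})$. We obtain the stated expansion, so far including words of degree one, with
\[
\mu_w=\sum_l\lambda_l\,d\omega_l^{i_1}\otimes\dots\otimes d\omega_l^{i_\ell}-\pi_w .
\]
The measure $\pi_w$ vanishes unless $w$ splits into blocks $(0)$ and $(i,i)$ with $i\ge1$. Such a splitting is unique. If it has $b$ blocks, $c$ of them pairs, then $\pi_w$ is $2^{-c}$ times Lebesgue measure on $\Delta_b(\tau)$, the two letters of a pair having the same time. The bound on the total variation is clear. For $\deg w=1$, weak symmetry gives $\mu_w=0$.

Put $s_0=0$ and $s_{\ell+1}=\tau$, and consider the monomial $\prod_{j=0}^\ell(s_{j+1}-s_j)^{a_j}/a_j!$. Let $w'$ be obtained from $w$ by inserting $a_j$ zeros into the $j$-th gap. Then $\deg w'=\deg w+2|a|$. The integral of the monomial against the first part of $\mu_w$ is the cubature mean of the iterated integral $w'$.

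Its integral against $\pi_w$ is $2^{-c}\tau^{b+|a|}/(b+|a|)!$ if $w$ splits and no zero has been inserted inside a pair. Otherwise it is $0$. This is the expected iterated Stratonovich integral $w'$, since the expected signature of $B$ is $\exp(\tau(e_0+\frac12\sum_ie_i^2))$; see \cite{LV}. The two integrals therefore agree when $\deg w'\le m$.
\end{proof}

To estimate $F_w$, carry out the differentiations and substitute the definition of $V_0$. This writes $F_w$ as a finite linear combination of expressions indexed by rooted trees. The root is $D^ju(S_\tau y)$. There are at most $\deg w$ other vertices, each of the form $D^jV(S_{s_a}y)$ with $V\in\{\alpha,\beta_1,\dots,\beta_d\}$. In both cases $j$ is the number of children. A child enters as an argument of its parent after application of $S_t$, where $t$ is the difference of their times. For example, for $i,j\ge1$,
\begin{multline*}
F_{(i,j)}=D^2u(S_\tau y)\bigl[S_{\tau-s_1}\beta_i(S_{s_1}y),S_{\tau-s_2}\beta_j(S_{s_2}y)\bigr]\\
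+Du(S_\tau y)S_{\tau-s_2}D\beta_j(S_{s_2}y)S_{s_2-s_1}\beta_i(S_{s_1}y).
\end{multline*}

A derivative with respect to some $s_a$ creates exactly one factor $A$ in each resulting term. It either puts $\pm A$ on an edge, or attaches a \emph{new leaf} $AS_{s_a}y$ to a vertex, or raises the power of $A$ in a new leaf. The \emph{level} of a vertex is the number of factors $A$ on its path to the root; for a new leaf we include its own factors.

The map $s\mapsto S_sv(s)$ is $C^1$ in $H_j$ whenever $v$ is $C^1$ in $H_j$ and continuous in $H_{j+1}$. By induction from the leaves, the formal derivatives of order $k$ are therefore true continuous derivatives if $y\in H_k$ and $(\mathrm D_k)$ holds.

\begin{proposition}\label{prop:trees}
Assume $(\mathrm D_{k+1})$, let $\deg w\ge2$, and let $u$ range over a bounded family. Write $\partial^j$ for any derivative of order $j$ in $s$. For $y,y'\in H_k$ and $z\in H_{k+1}$,
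\begin{align*}
|\partial^jF_w(s;y)|&\le C(1+\norm y_k)^C\qquad(j\le k),\\
|\partial^kF_w(s;y)-\partial^kF_w(s;y')|&\le C(1+\norm y_k+\norm{y'}_k)^C\norm{y-y'}_k,\\
|\partial^{k+1}F_w(s;z)|&\le C(1+\norm z_k)^C(1+\norm z_{k+1})^{\deg w-1}.
\end{align*}
\end{proposition}

\begin{proof}
Estimate a vertex of level $j$ as a map on $H_j$. The root contributes $C(1+\norm y)^C$, every other vertex with children contributes a constant, and a leaf contributes $C(1+\norm y_j)$. This gives the first bound. Differentiating once more, in $y$, gives the second.

For the third bound we count the leaves of level $k+1$. If there are two or more, then all $k+1$ factors $A$ lie on the common part of their paths to the root. Hence none of them is a new leaf, and they have a common ancestor other than the root. There are thus at most $\deg w-1$ of them. This last conclusion also holds if there is only one such leaf.
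\end{proof}

The next proposition gives stability without any contractivity of $S$.

\begin{proposition}\label{prop:stability}
Assume $(\mathrm D_k)$. Let $N_t$, $0\le t\le1$, be norms on $H_k$ which come from inner products, with $(t,v)\mapsto N_t(v)$ continuous. Suppose that there are $a,C_0>0$ such that
\[
N_t(S_{t-s}v)\le C_0N_s(v),\qquad N_t(DV(y)v)\le C_0N_t(v),\qquad N_t(V(0))\le C_0a
\]
for all $s\le t$, all $y,v\in H_k$ and all $V\in\{\alpha,\beta_1,\dots,\beta_d\}$. Then, for $x\in H_k$ and $p\ge2$,
\[
E\,N_{t_j}(Y_j)^p\le C(a+N_0(x))^p ,
\]
where $C$ depends only on $C_0$, $p$ and the cubature formula.
\end{proposition}

\begin{proof}
The $\beta_i$ are Lipschitz for each $N_t$, and $N_t(V_i(y))\le C(a+N_t(y))$ for $0\le i\le d$. Let $Y(s)$ be the solution along a cubature path on $[t_{j-1},t_j]$, started at $y$. Gronwall's lemma for the measure $|d\omega_l|$, whose mass is at most $C\sqrt{\tau_j}$, gives
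\begin{equation}\label{eq:onestep}
N_s\bigl(Y(s)-S_{s-t_{j-1}}y\bigr)\le C\sqrt{\tau_j}\,\bigl(a+N_{t_{j-1}}(y)\bigr).
\end{equation}
Put
\[
G_j=Y_j-S_{\tau_j}Y_{j-1}=\sum_{i=0}^d\int_{t_{j-1}}^{t_j}S_{t_j-s}V_i(Y(s))\,d\omega_l^i(s),
\]
and $b_j=a+N_{t_{j-1}}(Y_{j-1})$. By \eqref{eq:onestep}, $N_{t_j}(G_j)\le C\sqrt{\tau_j}\,b_j$.

By weak symmetry, the mean over $l$ is unchanged if we subtract $V_i(S_{s-t_{j-1}}Y_{j-1})$ from $V_i(Y(s))$ for $i\ge1$. Using \eqref{eq:onestep} again, we get
\[
N_{t_j}\bigl(E(G_j\mid Y_0,\dots,Y_{j-1})\bigr)\le C\tau_jb_j .
\]
Now $Y_j=S_{t_j}x+\sum_{i\le j}S_{t_j-t_i}G_i$. Split each $G_i$ into its conditional mean and a martingale difference. Inequality \eqref{eq:rosenthal} for the Hilbert norm $N_{t_j}$, together with Jensen's inequality, gives
\[
E\,N_{t_j}(Y_j)^p\le CN_0(x)^p+C\sum_{i\le j}\tau_i\,E\,b_i^p .
\]
The discrete Gronwall lemma finishes the proof.
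\end{proof}

Write $\varpi(h,y)=\sup_{t\le h}\norm{S_ty-y}$.

\begin{theorem}\label{thm:jackson}
Let $k\ge0$ and assume $(\mathrm D_{k+1})$. Fix $f\in\C$ and a weakly symmetric cubature formula of degree $m\ge2$. For every $x\in\dom(A^k)$ and every partition of mesh $h$,
\[
|\err(f,x)|\le C(1+\norm x_k)^C\Bigl(h^{(m-1)/2}+h^{k+1}+h^k\varpi(h,A^kx)\Bigr).
\]
\end{theorem}

\begin{proof}
We use the $K$-functional of the pair $(H_k,H_{k+1})$ in the form
\[
N(y)^2=\inf_{z\in H_{k+1}}\bigl(\norm{y-z}_k^2+h^2\norm z_{k+1}^2\bigr).
\]
As a quotient norm of a Hilbert space, $N$ comes from an inner product. An operator bounded by $C$ on both $H_k$ and $H_{k+1}$ is bounded by $C$ for $N$. This applies to $S_t$.

It also applies to $DV(y)$ for every $y\in H_k$. Indeed, let $y_i\in H_{k+1}$ converge to $y$ in $H_k$, and let $v\in H_{k+1}$. Then $DV(y_i)v$ converges to $DV(y)v$ in $H_k$ and is bounded by $C\norm v_{k+1}$ in $H_{k+1}$. By weak compactness the limit obeys the same bound.

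Since $N(V(0))\le Ch$, Proposition \ref{prop:stability} applies with $N_t=N$ and $a=h$. It also applies with $N_t=\norm\cdot_k$ and $a=1$. Hence
\begin{equation}\label{eq:moments}
E\,N(Y_j)^2\le C(h+N(x))^2,\qquad E\norm{Y_j}_k^p\le C(1+\norm x_k)^p .
\end{equation}

We claim that, for $y\in H_k$, $\tau\le h$ and $u$ in a bounded family,
\begin{equation}\label{eq:local}
|(Q_\tau-P_\tau)u(y)|\le C\tau(1+\norm y_k)^C\bigl(h^{(m-1)/2}+h^k(h+N(y))\bigr).
\end{equation}
Consider a word of degree $g$ in Proposition \ref{prop:taylor}, and put $\nu=\lfloor(m-g)/2\rfloor$. If $\nu<k$, subtract from $F_w$ its Taylor polynomial of degree $\nu$. By Proposition \ref{prop:trees}, the word contributes at most $C(1+\norm y_k)^C\tau^{g/2+\nu+1}$. This suffices, because $g/2+\nu+1\ge(m+1)/2$.

If $\nu\ge k$, subtract the Taylor polynomial of degree $k$. The word then contributes at most $C\tau^{g/2+k}\Omega$, where $\Omega$ is the largest oscillation of a derivative $\partial^kF_w(\cdot;y)$ on $\Delta_\ell(\tau)$. Choose $z\in H_{k+1}$ with
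\[
\norm{y-z}_k+h\norm z_{k+1}\le2N(y)\le2\norm y_k,
\]
and put $R=1+\norm z_{k+1}$. Proposition \ref{prop:trees} gives
\[
\Omega\le C(1+\norm y_k)^C\bigl(\norm{y-z}_k+\min\{1,\tau R^{g-1}\}\bigr).
\]
The minimum is at most $\tau^{1/(g-1)}R$. Moreover $g/2-1+1/(g-1)\ge1$ for every integer $g\ge2$. Therefore
\[
\tau^{g/2-1}\Omega\le C(1+\norm y_k)^C(h+N(y)),
\]
and \eqref{eq:local} follows.

Insert \eqref{eq:local} into \eqref{eq:telescope}, and use \eqref{eq:moments} and the Cauchy--Schwarz inequality. It remains to estimate $N(x)$. The choice $z=h^{-1}\int_0^hS_tx\,dt$ gives $N(x)\le C(h\norm x_k+\varpi(h,A^kx))$.
\end{proof}

\begin{remark}
For $m=2r+1$ take $k=r-1$. The full order $r$ then holds for $x\in\dom(A^r)$ under $(\mathrm D_r)$, whereas \cite{BT} asks for $x\in\dom(A^{r+1})$ and $(\mathrm D_\infty)$. For $m=2r$ the full order holds as soon as $x\in\dom(A^{r-1})$ and $\varpi(h,A^{r-1}x)=O(h^{1/2})$. The case $k=0$ gives an error bound for every $x\in H$.

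The theorem in \cite{BT} does not assume weak symmetry. Theorem \ref{thm:converse} shows that this condition is needed once hypothesis (3) is dropped.
\end{remark}

\section{The cubature method in the presence of smoothing}\label{sec:parabolic}

Let $S$ be analytic, so that $\norm{A^iS_t}\le C_it^{-i}$ for $0<t\le1$, and assume $(\mathrm D_\infty)$. We use the norms
\[
\norm v_{k,t}^2=\sum_{i\le k}t^{2i}\norm{A^iv}^2,\qquad 0\le t\le1 .
\]
Let $V\in\{\alpha,\beta_1,\dots,\beta_d\}$. For $y\in H_k$, the operator $DV(y)$ is bounded for $\norm\cdot_{k,t}$, uniformly in $y$ and $t$, because it is uniformly bounded on each $H_i$ with $i\le k$. Higher derivatives almost share this property.

\begin{proposition}\label{prop:tame}
Let $k,l\ge1$ and $\eps>0$. For $y,v_1,\dots,v_l\in H_{2k}$ and $0<t\le1$,
\[
\norm{D^lV(y)[v_1,\dots,v_l]}_{k,t}\le Ct^{-\eps}\prod_{i=1}^l\norm{v_i}_{2k,t}.
\]
\end{proposition}

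\begin{proof}
We may assume $l\ge2$ and $\norm{v_i}_{2k,t}\le1$. Then $G=D^lV(y)[v_1,\dots,v_l]$ satisfies $\norm G_{2k,t}\le\norm G_{2k}\le Ct^{-2kl}$.

We have $G=\partial_2\cdots\partial_l\psi(0)$, where $\psi(\theta)=DV(y+\sum_{i\ge2}\theta_iv_i)v_1$. The function $\psi$ is bounded for $\norm\cdot_{2k,t}$, and all its derivatives are bounded in $H$. Approximate $G$ by a finite difference $G_\eta$ of $\psi$, with step $\eta=t^{\eps/l}$ and order of accuracy $N$. Then
\[
\norm{G-G_\eta}\le C\eta^N,\qquad\norm{G_\eta}_{2k,t}\le C\eta^{1-l}\le Ct^{-\eps}.
\]
The semigroups generated by $tA$ are bounded on $[0,1]$, uniformly in $t\le1$. So the Landau--Kolmogorov inequality $\norm v_{k,t}^2\le C\norm v\,\norm v_{2k,t}$ holds with a constant independent of $t$. Apply it to $v=G-G_\eta$. For $N$ large enough it gives $\norm{G-G_\eta}_{k,t}\le C$.
\end{proof}

\begin{theorem}\label{thm:parabolic}
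Let $S$ be analytic and assume $(\mathrm D_\infty)$. Fix $f\in\C$ and a weakly symmetric cubature formula of degree $m\ge2$. Let $t_j=(j/n)^\gamma$ with $\gamma>(m-1)/2$. Then, for every $x\in H$,
\[
|\err(f,x)|\le C(1+\norm x)^C\,n^{-(m-1)/2}.
\]
\end{theorem}

\begin{proof}
Choose $\eps>0$ with $\gamma(1-\eps)>(m-1)/2$. Let $\deg w\le m$ and $c\le m$, and estimate the trees of $\partial^cF_w$ from the root to the leaves in the norms $\norm\cdot_{k,t}$. A factor $A$ costs $t^{-1}$ and raises $k$ by one. By Proposition \ref{prop:tame}, a vertex with children costs an arbitrarily small power of $t^{-1}$ and doubles $k$. A leaf $V(S_sy)$ is bounded by $C(1+\norm y_{k,t})$. Hence there is $J$, depending only on $m$, such that
\begin{equation}\label{eq:parabolic}
|\partial^cF_w(s;y)|\le Ct^{-c-\eps}(1+\norm y_{J,t})^C,\qquad y\in H_J,\quad 0<t\le1 .
\end{equation}

Both sides of the asserted inequality are continuous in $x\in H$, so we may assume $x\in H_J$. For $s\le t$ we have $\norm{S_{t-s}v}_{J,t}\le C\norm v_{J,s}$. For $s\ge t/2$ this follows from boundedness of $S$, and for $s<t/2$ from analyticity. Proposition \ref{prop:stability} with $N_t=\norm\cdot_{J,t}$ and $a=1$ therefore gives
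\[
E\norm{Y_j}_{J,t_j}^p\le C(1+\norm x)^p .
\]

By Proposition \ref{prop:taylor}, the first term of \eqref{eq:telescope} is $\Oh(\tau_1)=\Oh(n^{-\gamma})$. For $j\ge2$ put $t=t_{j-1}$ and $\tau=\tau_j$, so that $\tau/t\le C/j$. For a word of degree $g$, subtract from $F_w$ its Taylor polynomial of degree $\nu=\lfloor(m-g)/2\rfloor$ and use \eqref{eq:parabolic}. Up to a factor $C(1+\norm x)^C$, the word contributes at most
\[
\tau^{g/2}(\tau/t)^{\nu+1}t^{-\eps}\le C\tau(\tau/t)^{(m-1)/2}t^{-\eps}\le Cj^{-(m+1)/2}(j/n)^{\gamma(1-\eps)} .
\]
The remainder in Proposition \ref{prop:taylor} obeys the same bound. By the choice of $\eps$, the sum over $j\le n$ is at most $Cn^{-(m-1)/2}$.
\end{proof}

\begin{remark}
Bayer and Teichmann observed numerically that irregular initial values did not harm convergence for a heat equation, and suggested smoothing as the reason. Theorem \ref{thm:parabolic} confirms this mechanism under their hypothesis (1), with a graded partition. Their numerical example has a Nemytskii coefficient and does not satisfy (1). Such coefficients are covered here only by Theorem \ref{thm:main}.
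\end{remark}

\section{Examples}\label{sec:examples}

Both examples are transport equations on a circle, driven by one Brownian motion. If a cubature formula has several components, we let one of them act; in part (ii) below, we choose one that violates weak symmetry.

The first example is
\begin{equation}\label{eq:reflection}
dX_t=\partial_uX_t\,dt+RX_t\,dB_t,\qquad H=L^2(\R/2\Z),\qquad (Ry)(u)=y(-u).
\end{equation}
It satisfies $(\mathrm D_\infty)$. We use the uniform partition with $n$ steps.

\begin{theorem}\label{thm:converse}
Apply any cubature formula of degree $m\ge2$ to \eqref{eq:reflection}.
\begin{itemize}
\item[(i)] Suppose that the formula is weakly symmetric. Let $s=k+\vartheta\le(m-1)/2$, with $k\ge0$ an integer and $0<\vartheta<1$. Then $\err(f,x)=O(n^{-s})$ for every continuous linear $f$ if and only if $x\in\dom(A^k)$ and $\varpi(h,A^kx)=O(h^\vartheta)$.
\item[(ii)] Suppose that the formula is not weakly symmetric. Then there are $x\in\dom(A^\infty)$ and a continuous linear $f$ for which $\err(f,x)$ is unbounded in $n$.
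\end{itemize}
\end{theorem}

\begin{proof}
For linear $f$ the error is $f(e_n)$, where $e_n=E(Y_n)-S_1x$. Write $x$ as a constant plus $\sum_\nu\re(z_\nu e^{i\nu u})$, with $\nu\in\{\pi,2\pi,\dots\}$. Along a path $\omega$, the coefficient $z=z_\nu$ solves
\[
dz=(i\nu-\tfrac12)z\,dt+\bar z\,d\omega .
\]
So $W=e^{-(i\nu-1/2)t}z$ solves $dW=e^{-2i\nu t}\,\overline W\,d\omega$. Put $\tau=1/n$ and $\xi=\nu/n$. Iterating this equation shows that the mean of one step is a real-linear map $M$ with
\[
Mz=e^{i\xi-\tau/2}\bigl(z+\sqrt\tau\,a(\xi)\bar z+\tau b(\xi)z+O(\tau^{3/2}|z|)\bigr),
\]
uniformly in $\xi$. In terms of the unscaled paths,
\[
a(\xi)=\sum_l\lambda_l\int_0^1e^{-2i\xi t}\,d\omega_l(t),\qquad
b(\xi)=\sum_l\lambda_l\iint_{r<t}e^{-2i\xi(t-r)}\,d\omega_l(r)\,d\omega_l(t).
\]
The coefficient of $e_n$ at frequency $\nu$ is $(M^n-e^{i\nu})z_\nu$.

(i) Sufficiency is Theorem \ref{thm:jackson}. For necessity, note that $a=0$ and
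\[
\re b(\xi)=\tfrac12\sum_l\lambda_l\Bigl|\int_0^1e^{-2i\xi t}\,d\omega_l(t)\Bigr|^2 .
\]
The measures $d\omega_l$ have no atoms. By Wiener's lemma, $\re b<1/4$ on some open interval $I\subset(0,\infty)$. For $\nu\in nI$ and large $n$ we get $\norm{M^n}\le\exp(-\frac14+Cn^{-1/2})\le\frac45$. Hence
\[
\norm{e_n}^2\ge\frac1{25}\sum_{\nu\in nI}|z_\nu|^2 .
\]
If $f(e_n)=O(n^{-s})$ for all $f$, then $\norm{e_n}=O(n^{-s})$ by uniform boundedness. The intervals $nI$, with $n$ running through a suitable geometrically growing sequence, cover a half-line. Thus $\sum_{\nu\ge\Lambda}|z_\nu|^2=O(\Lambda^{-2s})$. Dyadic summation now gives $x\in\dom(A^k)$ and
\[
\norm{(S_t-I)A^kx}^2\le\sum_\nu\nu^{2k}\min\{4,t^2\nu^2\}|z_\nu|^2=O(t^{2\vartheta}).
\]

(ii) The real measure $\sum_l\lambda_l\,d\omega_l$ is non-zero, has no atoms, and has total mass zero. So $a=a(\pi j)\ne0$ for some integer $j\ge1$. At the frequency $\nu=\pi jn$, the map $\pm M$ differs by $O(\tau)$ from the symmetric map $z\mapsto z+\sqrt\tau\,a\bar z$. The eigenvalues of the latter are $1\pm\sqrt\tau\,|a|$.

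By Gershgorin's theorem, $M$ has spectral radius at least $1+\sqrt\tau\,|a|-C\tau$ for large $n$. Hence $\norm{M^n}\ge\exp(|a|\sqrt n-C)$. For each $n$, let $z_{\pi jn}$ have modulus $\exp(-n^{1/3})$ and point in a direction where this norm is attained. Let all other coefficients vanish. Then $x\in\dom(A^\infty)$ and $\norm{e_n}\to\infty$. The uniform boundedness principle provides $f$.
\end{proof}

The second example has additive noise:
\begin{equation}\label{eq:additive}
dX_t=\partial_uX_t\,dt+\phi\,dB_t,\qquad X_0=0,\qquad\phi\in H=L^2(\R/\Z).
\end{equation}
It satisfies Assumption \ref{ass:standing} for every $\phi$. A path $\omega$ of bounded variation, possibly with jumps, gives $X_1(\omega)=\int S_{1-t}\phi\,d\omega(t)$. Since $S_1=I$, we identify $\omega$ with the measure $d\omega$ on $\R/\Z$.

A \emph{rule} is a finite signed measure $\rho$ on such paths with $\int\norm\omega_{\mathrm{TV}}^4\,d|\rho|<\infty$. Its error is
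\[
\err(\rho,\phi,f)=\int f(X_1(\omega))\,\rho(d\omega)-E(f(X_1)).
\]
The schemes of Section \ref{sec:random} are rules. So are all cubature trees, and exponential Euler and splitting schemes on deterministic grids, together with their extrapolations. Each rule in this second group is carried by a finite dimensional space of paths.

\begin{theorem}\label{thm:barrier}
Let $(\rho_n)$ be a sequence of rules, and let $\eps_n>0$ tend to zero.
\begin{itemize}
\item[(i)] Suppose that each $\rho_n$ is carried by a finite dimensional linear space of paths. Then there are $\phi\in H$ and a continuous quadratic form $f$ with
\[
\limsup_{n}\ \eps_n^{-1}|\err(\rho_n,\phi,f)|=\infty .
\]
\item[(ii)] Suppose that each $\rho_n$ is a probability measure under which the expected number of jumps is at most $n$. Then there are $\phi\in H$ and a continuous polynomial $f$ of degree at most four with
\[
\limsup_{n}\ n\,\eps_n^{-1}|\err(\rho_n,\phi,f)|=\infty .
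\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $\eta_n=\eps_n$ and $p=2$ in case (i). Put $\eta_n=\eps_n/n$ and $p\in\{2,4\}$ in case (ii). Suppose that the claim fails.

Let $f$ be given by a bounded symmetric $p$-linear form. Then $\err(\rho_n,\phi,f)$ is the value at $(\phi,\dots,\phi,f)$ of a continuous multilinear form which is symmetric in its first $p$ arguments. By polarization, these forms divided by $\eta_n$ are pointwise bounded. The uniform boundedness principle for multilinear maps gives
\begin{equation}\label{eq:ubp}
|\err(\rho_n,\phi,f)|\le C\eta_n\norm\phi^p\norm f .
\end{equation}

The Fourier coefficients of $X_1(\omega)$ are $\hat\phi(k)\hat\omega(k)$, where $\hat\omega(k)=\int e^{-2\pi ikt}\,d\omega(t)$. For Brownian motion, the $\hat\omega(k)$ with $k\ge1$ are independent standard complex Gaussian variables. Below, $f$ involves at most four positive frequencies. We take $\hat\phi=1$ at these frequencies and their negatives, and $\hat\phi=0$ elsewhere. Then $\norm\phi$ and $\norm f$ are bounded by absolute constants.

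(i) Take $f(y)=|\hat y(k)-\hat y(j)|^2$ with $k>j\ge1$. By \eqref{eq:ubp},
\[
\Bigl|\int|\hat\omega(k)-\hat\omega(j)|^2\,d\rho_n-2\Bigr|\le C\eta_n .
\]
Let $\omega_1,\dots,\omega_N$ span the space that carries $\rho_n$. The vectors $(\hat\omega_l(k))_{l\le N}$, $k\ge1$, form a bounded sequence in $\mathbb C^N$. So we can choose $k>j$ for which they are arbitrarily close, and the integral is then arbitrarily small. Hence $2\le C\eta_n$ for all $n$, a contradiction.

(ii) Take $f(y)=|\hat y(k)|^2$, and then $f(y)=\re\bigl(\hat y(j)\hat y(k)\hat y(l)\overline{\hat y(j+k+l)}\bigr)$, with $j,k,l\ge1$. The exact values are $1$ and $0$. By \eqref{eq:ubp},
\[
\int|\hat\omega(k)|^2\,d\rho_n\ge1-C\eta_n,\qquad
\re\int\hat\omega(j)\hat\omega(k)\hat\omega(l)\overline{\hat\omega(j+k+l)}\,d\rho_n\le C\eta_n .
\]
Average over $j,k,l\in\{1,\dots,N\}$ and let $N\to\infty$. The averages of $e^{-2\pi ikt}$ converge boundedly to the indicator of $t=0$ in $\R/\Z$. Dominated convergence therefore gives
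\[
\int\sum_t\bigl(\Delta\omega(t)\bigr)^2\,d\rho_n\ge1-C\eta_n,\qquad
\int\sum_t\bigl(\Delta\omega(t)\bigr)^4\,d\rho_n\le C\eta_n ,
\]
where the sums run over the jumps of $\omega$. Since $\rho_n$ is positive and the expected number of jumps is at most $n$, the Cauchy--Schwarz inequality yields $(1-C\eta_n)^2\le Cn\eta_n=C\eps_n$ for large $n$. This is a contradiction.
\end{proof}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:barrier} together determine which orders can be guaranteed under Assumption \ref{ass:standing} alone. Rules carried by finite dimensional spaces of paths guarantee no rate. The best order for positive rules is one, and it is attained by \eqref{eq:extrapolation} with $K=1$. Signed rules with random times attain every order.
\end{remark}

\end{document}
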